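\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}
\newcommand{\Imm}{\mathrm{Imm}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\cH}{\mathcal H}
\newcommand{\rr}{\mathsf r}
\newcommand{\sy}{\mathsf s}
\newcommand{\A}{\mathsf A}
\newcommand{\hn}{\hat\nabla}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Curvature weights and completeness]{Curvature weights and completeness of Sobolev metrics on spaces of immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
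We determine which mean curvature weights make a Sobolev metric of high order complete on the immersions of closed $m$-manifolds into all Riemannian manifolds of bounded geometry. The answer is an integral test. This solves, for high orders, a problem posed by Bauer, Maor and Wirth. For example, their weight $|\cH|^4$ suffices exactly when $m\le 8$.

The result rests on a theorem that holds without weights, in every dimension and for every target: along a path of bounded length the intrinsic curvature cannot concentrate on its own, so the only possible degeneration is the shrinking of a closed geodesic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Reparametrization-invariant Sobolev metrics turn a space of immersions into an infinite-dimensional Riemannian manifold, whose geodesic distance is used to compare shapes \cite{BHM}. Mumford conjectured that such metrics are complete when their order is high enough. For curves this was proved by Bruveris, Michor and Mumford \cite{BMM}, and extended in \cite{Bru} and, for curved targets, in \cite{BMaM}. Bruveris and M{\o}ller-Andersen \cite{BMA} gave an integral condition for the completeness of length-weighted metrics on curves.

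In higher dimensions the Sobolev constants depend on the immersion. Bauer, Maor and Wirth \cite{BMW} overcame this for surfaces in $\bR^d$ by inserting the fourth power of the mean curvature as a weight. They conjectured that suitable weights work in every dimension $m$, for every target of bounded geometry and every order $k>\frac m2+1$. They also asked for a characterization of the weights that ensure completeness, and in particular whether weights are needed at all. We answer these questions for all large integer orders.

\subsection{Contributions of the Article}
Let $M$ be a closed connected manifold of dimension $m\ge2$. Let $N$ have bounded geometry, by which we only mean that it is complete, with bounded sectional curvature and positive injectivity radius. On the space $\Imm^k(M,N)$ of immersions of class $H^k$ we consider
\begin{equation}\label{eq:G}
G_f(h,h)=\int_M a_0(|\cH|)\,|h|^2+a_1(|\cH|)\big(|\nabla h|^2+|\nabla^2h|^2\big)+|\nabla^kh|^2\ \vol .
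\end{equation}
Here $\cH$ is the mean curvature vector of $f$. The weights $a_0>0$ and $a_1\ge0$ are \emph{admissible} if they are smooth, even and convex and, when $m\ge7$, the functions $b_j=1+a_j$ satisfy
\begin{equation}\label{eq:growth}
b_j(\lambda s)\le C\lambda^{m-2}b_j(s)\qquad(\lambda,s\ge1).
\end{equation}

\begin{theorem}[Characterization of the Weights]\label{thm:main}
There is $k_0=k_0(m)$ such that the following holds for every integer $k\ge k_0$ and all admissible weights. If
\begin{equation}\label{eq:test}
\int_1^\infty\sqrt{a_0(s)+s^{-2}a_1(s)}\ s^{2-m/2}\,ds=\infty,
\end{equation}
then for every $M$ and $N$ we have:
\begin{enumerate}[label=(\alph*)]
\item {\bf Metric Completeness:} $(\Imm^k(M,N),G)$ is a complete metric space.
\item {\bf Geodesic Completeness:} Geodesics in $(\Imm^l(M,N),G)$ exist for all time, for all integers $l\ge k$ and for $l=\infty$.
\item {\bf Minimizing Geodesics:} Any two points in one component of $\Imm^k(M,N)$ are joined by a minimizing geodesic.
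\end{enumerate}
If the integral is finite, then (a) and (b) fail for the torus $M=T^m$ and a closed manifold $N$ of dimension $7m$. If $N$ is flat, then (a)--(c) hold regardless of \eqref{eq:test}.
\end{theorem}

The proof of completeness uses only a lower bound on the weights, and the counterexample does not use convexity. So for $a_j=(1+s^2)^{q_j/2}$ with $q_j\ge0$, the metric is complete for all targets if and only if
\[
q_0\ge m-6\qquad\text{or}\qquad q_1\ge m-4 .
\]
The metric of \cite{BMW} has $a_0=1$ and $a_1=s^4$, and is complete for all targets exactly when $m\le8$. Without weights the condition is $m\le6$.

The main step does not involve weights. For a metric $g$ on $M$, let $\sy(g)$ be the length of its shortest closed geodesic. Let $\rr(g)$ be the scale below which $g$ is, after unwrapping short loops, nearly Euclidean in $C^{1,3/4}$ (Definition \ref{def:chart}).

\begin{theorem}[Curvature Does Not Concentrate]\label{thm:curv}
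Let $k\ge k_0(m)$, and fix $M$, $N$, the weights, a smooth immersion $f_0$ and $\Lambda>0$. There is $c>0$ such that the induced metrics $g_t$ of every smooth path of length at most $\Lambda$ starting at $f_0$ satisfy
\[
\inf_t\rr(g_t)\ge c\,\min\{1,\inf_t\sy(g_t)\}^{1/2}.
\]
\end{theorem}

Here is the idea. Where the volume is small, a velocity field of unit norm can be huge, but it varies slowly. Near a concentration of curvature, slowly varying tensors split the geometry approximately, as in de Rham's theorem. We isolate a minimal factor containing the concentration and show that its change in time is smaller than any fixed power of the scale. The concentration must then be present in $f_0$, which is absurd.

Several classical ideas enter: Anderson's blow-up argument \cite{And}, the observation of Nomizu and Ozeki \cite{NO} that a tensor with parallel derivative produces a homothety, the equations of a submersion \cite{ON}, and averaging of nearby maps as in \cite{GK}.

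\subsection{Open Questions and Future Work}
Our argument is by contradiction and gives no value for $k_0(m)$. It does not reach the range $k>\frac m2+1$ conjectured in \cite{BMW}, nor fractional orders. Condition \eqref{eq:test} characterizes completeness for all targets at once. A particular curved target, or a restriction to low codimension, may allow smaller weights.

\subsection{Structure of the Article}
Section \ref{sec:crit} reduces completeness to lower bounds for $\rr$ and $\sy$. Sections \ref{sec:slow}--\ref{sec:pers} prove Theorem \ref{thm:curv}. Sections \ref{sec:suff} and \ref{sec:nec} prove the sufficiency and the necessity of \eqref{eq:test}.

\section{A Completeness Criterion}\label{sec:crit}
We take $k\ge2m+4$. By the module properties of Sobolev spaces, $G$ is a smooth, strong, invariant metric on $\Imm^k(M,N)$, as in \cite[Section 7]{BMW}. Along a smooth path with velocity $h$,
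\begin{equation}\label{eq:dg}
\partial_tg(X,Y)=\ip{\nabla_Xh}{df\,Y}+\ip{\nabla_Yh}{df\,X}.
\end{equation}
Integration by parts gives $\|\nabla^jh\|_{L^2}\le C\|h\|_G$ for $j\le k$, with $C$ independent of $f$.

\begin{definition}[Charts]\label{def:chart}
Fix a small $\varepsilon_0=\varepsilon_0(m)$. A \emph{chart} of radius $r$ at $x$ is a local diffeomorphism $\Phi:B_r\to M$, not necessarily injective, with $\Phi(0)=x$, such that $\Phi^*g$, rescaled to the unit ball, is $\varepsilon_0$-close to the Euclidean metric in $C^{1,3/4}$. We let $\rr(g)$ be the supremum of those $r\le1$ for which every point has a chart of radius $r$.
\end{definition}

A loop of length at most $\rr/10$ lifts to a chart. Whether the lift closes is invariant under homotopies through such loops. The lift of a closed geodesic does not close, since geodesics in a chart are almost straight. So when $\sy<\rr/20$, it is the least length of a loop whose lift does not close. In that range $\sy(g_t)$ is locally Lipschitz in $t$, and almost everywhere its derivative is that of the length of a shortest closed geodesic.

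It also follows that charts are injective on balls of radius $\min\{\rr,\sy\}/100$. Kato's inequality and the scalar Sobolev inequalities on these balls give
\begin{equation}\label{eq:sob}
\|\nabla^jh\|_{L^\infty}\le C\min\{\rr,\sy\}^{-m/2}\|h\|_G\qquad(j\le k-m).
\end{equation}

\begin{proposition}[Reduction to Intrinsic Bounds]\label{prop:red}
Suppose that, for every smooth $f_0$ and every $\Lambda$, the numbers $\rr$ and $\sy$ are bounded below along all smooth paths of length at most $\Lambda$ from $f_0$. Then (a)--(c) of Theorem \ref{thm:main} hold.
\end{proposition}

\begin{proof}
We follow the scheme of \cite[Theorem 2.1]{BMW}. By density, \eqref{eq:sob} gives $\|\nabla^jh\|_{L^\infty}\le C\|h\|_G$ on each metric ball, for $j\le k-m$. On such a ball the metrics $g$ are therefore uniformly equivalent, and the images lie in one compact set.

Embed $N$ as a closed submanifold of some $\bR^p$. In fixed coordinates on $M$, the derivative $\partial^jh$, $j\ge1$, is a sum of terms
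\[
\phi(f,\partial f)\,\partial^{i_1}f\cdots\partial^{i_q}f\ \nabla^bh,\qquad i_a\ge2,\qquad \max\{b,1\}+\textstyle\sum_a(i_a-1)\le j,
\]
with $\phi$ smooth and bounded. For $j\ge2$ this sum is affine in $\partial^jf$. Induction on $j$ and Gronwall's inequality bound $f$ in $C^{k-m}$. For $k-m<j\le k$, at most one factor in each term has order above $k-m$, so the induction continues in $L^2$. Hence $\|h\|_{H^k}\le C\|h\|_G$ on the ball.

A Cauchy sequence thus converges in $H^k$, and its limit is an immersion. This proves (a), and with it (b) for $l=k$. A smooth reparametrization-equivariant map between open subsets of manifolds of $H^k$-maps preserves $H^l$ for all integers $l\ge k$ \cite{Bru2}. Applied to the exponential map, this gives the rest of (b).

For (c), a minimizing sequence of paths has a subsequence converging weakly in $H^1((0,1),H^k)$ and strongly in $C^0([0,1],H^{k-1})$. The weights and volume densities converge uniformly. Expand $\nabla^j\partial_tf$ in coordinates. Each term has one weakly convergent factor and otherwise strongly convergent ones, except for the terms containing $\partial^kf$. These take the same form after one integration by parts against a test function. So $\nabla^j\partial_tf$ converges weakly in $L^2$ for $j\le k$, and the energy is lower semicontinuous.
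\end{proof}

\section{Blow-Up and Slow Tensor Fields}\label{sec:slow}
Suppose that Theorem \ref{thm:curv} fails for arbitrarily large $k$. We obtain $k_\nu\to\infty$, corresponding data, and smooth paths with $\|h\|_G\le1$ on $[0,\Lambda]$ such that
\[
r:=\inf_t\rr(g_t)\le\inf_t\sy(g_t)^{1/2}.
\]
We may take $r$ as small as we like in terms of the data, and we arrange that all constants depending on the data are $r^{-o(1)}$. Until the end of Section \ref{sec:pers} every object is a sequence indexed by $\nu$, and limits are taken along a fixed nonprincipal ultrafilter.

\subsection{Features}
For a loop $\gamma$ that closes in a chart, let $\hol(\gamma)$ be the operator norm of $P_\gamma-I$, where $P_\gamma$ is parallel transport. Rescale so that $r=1$. Let $\Theta$ be the largest limit of $\hol(\gamma)/\ell^{7/4}$ over all sequences of such loops, at any times, whose lengths satisfy $\lim\ell\le10^{-3}$. A diagonal sequence attains it.

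\begin{lemma}[Concentration of Holonomy]
We have $0<\Theta<\infty$.
\end{lemma}

\begin{proof}
The Christoffel symbols are bounded in $C^{3/4}$, so $\Theta<\infty$. Suppose $\Theta=0$. The holonomy of a coordinate rectangle of diameter $\ell$ is given by the integral of the curvature $R$ over it, up to $O(\ell^{11/4})$. By subdivision these integrals are uniformly $o(\ell^{7/4})$. Thus $R\to0$ in $C^{-1/4}$.

In harmonic coordinates, Schauder estimates for $g^{ab}\partial_a\partial_bg=-2\,\mathrm{Ric}+Q(g,\partial g)$ show that the metrics converge in $C^{1,3/4}$ to a flat one. So every point has a chart of fixed radius in which the metric tends to the Euclidean metric. The transition maps tend to Euclidean motions in $C^{2,3/4}$. Continuing these charts over the simply connected ball $B_3$ and gluing them gives charts of radius $2$ at all points and times. This contradicts $r=1$.
\end{proof}

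Let $\rho_0$ and $\delta$ be the length and holonomy of a sequence attaining $\Theta$. Return to the original scale and take $\sigma=r\rho_0^{1/10}$ as the unit of length in $M$ and $N$. Put $\rho=\rho_0^{9/10}$, so that $\rho\ge\sigma^9$ and $\delta\ge c\rho^2$.

From now on $\lesssim$ and $O(\cdot)$ allow factors $\sigma^{-o(1)}$. A quantity is \emph{moderate} if it is $O(\sigma^{-C})$ for some $C$. It is \emph{negligible} if it is $O(\sigma^C)$ for every $C$, and $\simeq$ means equality up to a negligible error. Charts of radius $\frac12$ exist everywhere, and \eqref{eq:sob} gives
\begin{equation}\label{eq:hslow}
|R^N|\lesssim\sigma^2,\qquad|\nabla^jh|\lesssim\sigma^{j-C}\quad\text{for every fixed }j,
\end{equation}
with $C$ independent of $j$. By the choice of $\Theta$, for $0<\lambda\le1$,
\begin{equation}\label{eq:extr}
\operatorname{length}(\gamma)\le(\lambda+o(1))\rho\quad\Longrightarrow\quad\hol(\gamma)\le(\lambda^{7/4}+o(1))\delta .
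\end{equation}

A \emph{feature} is a loop that closes in a chart and has length $(1+o(1))\rho$ and holonomy $(1+o(1))\delta$. A feature exists at some time. None exists at time $0$, where the curvature is $o(1)$. We will reach a contradiction by constructing one there.

We often use the following diagonal argument. A property defined by countably many estimates holds \emph{up to tolerance $L$} if the first $L$ of them hold with $o(1)$ in exponents replaced by $1/L$, and with negligible errors replaced by $\sigma^L$. If there are objects with the property up to every tolerance, then letting $L=L_\nu\to\infty$ slowly gives an object that has it exactly.

\subsection{Slow Fields}
Fix a small absolute constant $\kappa>0$, and put
\[
\theta_n=\kappa^{2(m-n)},\qquad D_n=\sigma^{-\kappa\theta_n}\qquad(0\le n\le m).
\]
We write $\eta^{1-}$ for $\sigma^{-C}\eta^{1-C'\kappa}$, where $C'$ is absolute and $C$ does not depend on $\eta$.

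\begin{definition}[Slow Fields]
A \emph{field} of range $D$ based at $x$ assigns to each path of length at most $D$ from $x$ a tensor at its endpoint. It is \emph{$\theta$-slow with error $\eta$} if there are fields $T=T_0,T_1,\dots$ with $|T_i|\lesssim\sigma^{\theta i}$ and the following property. When a path is extended by an arc $\gamma$ of length at most $1$ in a chart, then, up to $O(\eta)$, the value of $T_i$ depends only on the endpoint in the chart, and it changes by $\int T_{i+1}(\dot\gamma)$ in a parallel frame. The field is \emph{exact} if $\eta$ is negligible.
\end{definition}

We allow values in $E=f^*TN$, and we write $\nabla^iT$ for $T_i$. By \eqref{eq:hslow}, $h$ is a moderate multiple of an exact $1$-slow field. Slow fields are closed under sums, products, contractions and smooth equivariant functions.

If $D\le\sigma^{-2\kappa\theta}$, repeated integration shows that $T$ agrees up to $\eta^{1-}$ with its \emph{Taylor polynomial}. This is the sum of the $T_i(x)$, for $\sigma^{\theta i}\ge\eta$, evaluated on the iterated integrals of the developed path. In particular, if a slow field with error $\eta$ is $O(\eta)$, then its derivatives are $O(\eta^{1-})$.

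We have no pointwise bound on curvature. The next lemma allows us to compute with it nevertheless.

\begin{lemma}[Ricci Identity]\label{lem:moll}
Let $T$ be slow with error $\eta$. Mollify $g$ and the $T_i$ in a chart at scale $\lambda=\eta^{1/3}$. Then $\nabla T_i-T_{i+1}=O(\eta^{1/4})$ in $C^1$. Hence $R\cdot T_i$ is the commutator part of $T_{i+2}$ up to $O(\eta^{1/4})$. For $E$-valued fields the last statement holds with the further error $O(\sigma^2|T_i|+\sigma^2|T_{i+1}|)$.
\end{lemma}

\begin{proof}
Along lines, $\partial T_i=T_{i+1}-\Gamma T_i$ holds up to the derivative of a term $O(\eta)$. After mollification this term is $O(\eta\lambda^{-2})$ in $C^1$. Since $\Gamma\in C^{3/4}$ and $T_i$ is Lipschitz up to $O(\eta)$, the commutator $(\Gamma T_i)_\lambda-\Gamma_\lambda(T_i)_\lambda$ is $O(\lambda^{7/4})$, with gradient $O(\lambda^{3/4})$, as in \cite{CET}. The same bounds hold for $\Gamma(g_\lambda)-\Gamma_\lambda$. In a radial frame of $N$, the connection form of $E$ and its exterior derivative are $O(\sigma^2)$, which gives the last claim.
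\end{proof}

Curvature will always be understood in this sense. All errors $\eta$ below are at most a high power of $\sigma$, so mollification changes holonomies by $o(\rho^2)$. We also use an elementary fact:
\begin{equation}\label{eq:flux}
\parbox{0.82\textwidth}{if a tensor-valued one-form is $o(1)$ in $C^1$, then its integral in a parallel frame around a loop of length at most $C\rho$ that closes in a chart is $o(\rho^2)$.}
\end{equation}

\subsection{Factors}
A \emph{factor} of rank $n$ is a $\theta_n$-slow field $\Pi$ of orthogonal projections of rank $n$, of range $\sigma^{o(1)}D_n$. Its image $W$ is \emph{horizontal} and its kernel $V$ is \emph{vertical}. Let $\hn$ be the part of $\nabla$ that preserves $W\oplus V$. By Lemma \ref{lem:moll} and the symmetries of $R$, including the first Bianchi identity,
\begin{equation}\label{eq:mixed}
\text{every component of $R$ with indices in both $W$ and $V$ is $O(\sigma^{2\theta_n})$.}
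\end{equation}
A factor \emph{carries} a feature $\gamma$ near its base point if $\int|\Pi\dot\gamma|\,ds=(1+o(1))\rho$.

\begin{lemma}[Features Do Not Split]\label{lem:split}
A feature near the base point is carried by $\Pi$ or by $I-\Pi$. If it is carried by $\Pi$, then the purely horizontal curvature $R_W$ has norm at least $c>0$ at some point of its chart.
\end{lemma}

\begin{proof}
By \eqref{eq:flux}, the holonomies of $\nabla$ and $\hn$ differ by $o(\delta)$. So one block, say that of $W$, has holonomy $(1+o(1))\delta$. After rescaling by $1/\rho$, the pair $(g,\Pi)$ converges in $C^1$ to a metric with a parallel projection, whose two distributions are integrable. We can therefore slide the loop along $V$, over distances at most $C\rho$, onto an asymptotically horizontal slice.

Since $\nabla\Pi=o(1)$, the new loop has length $\int|\Pi\dot\gamma|\,ds+o(\rho)$. By \eqref{eq:mixed} the holonomy of $W$ has changed by $o(\rho^2)$. Now \eqref{eq:extr} gives the first claim. The second follows from Stokes' theorem, \eqref{eq:mixed} and $\delta\ge c\rho^2$.
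\end{proof}

\section{The Geometry of Minimal Factors}\label{sec:min}
An exact factor carrying a feature is \emph{$L$-minimal} if no factor of smaller rank, up to tolerance $L$, carries that feature. It is \emph{minimal} if it is $L$-minimal for some $L$. The identity carries every feature. By the diagonal argument, an exact factor of least rank carrying a given feature is minimal.

\subsection{A Vanishing Lemma}
Let $\mathcal E$ be a tensor product of copies of $V$ and at most one copy of $E$. Let $S^2_0W$ denote the trace-free symmetric tensors on $W$.

\begin{lemma}[Vanishing]\label{lem:van}
Let $\Pi$ be $L$-minimal of rank $n$. Let $T$ be a section of $W\otimes\mathcal E$ or $S_0^2W\otimes\mathcal E$ that is $\theta_n/2$-slow with error $\eta$, of range at least $D_n^{1/8}$. Then $T=O(\eta^{1-})$, with constants depending only on $L$.
\end{lemma}

\begin{proof}
Let $T_i=\hn^iT$. For generic $\vartheta\in(\theta_{n-1},2\theta_{n-1})$, either all the numbers $\mu_i=\sigma^{-\vartheta i}|T_i(x)|$ are negligible, or one of them, $\mu_j$, exceeds all others by a power of $\sigma^{-1}$. If $\mu_j=O(\eta^{1-})$, Taylor expansion proves the claim, so suppose otherwise. Since $\mu_j\lesssim\sigma^{(\theta_n/2-\vartheta)j}$, we have $\sigma^{\vartheta j}\ge\eta^{\kappa}$. Hence the fields
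\[
\hat T_i=\sigma^{\vartheta(j-i)}T_i/|T_j(x)|
\]
have errors below any prescribed power of $\sigma$, once the constant in $\eta^{1-}$ is large enough. On paths of length at most $\sigma^{-\vartheta}$ they are bounded and $\vartheta$-slow. Moreover $\hat T_i=o(1)$ for $i>j$, and $\hat T_i(x)=o(1)$ for $i<j$. Put $S=\hat T_j$.

\smallskip\noindent\textbf{Symmetric endomorphisms are scalar.}
Any symmetric endomorphism of $W$ obtained by contracting $S\otimes S$ is scalar up to $o(1)$. Otherwise a spectral projection $P$, and also $\Pi-P$, would be factors of smaller rank up to tolerance $L$. One of them would carry the feature, by Lemma \ref{lem:split}.

\smallskip\noindent\textbf{The derivatives in $S$ are vertical.}
Suppose $j\ge1$. Let $Y$ be the gradient of $\frac12|T_{j-1}|^2/|T_j(x)|^2$. Within distance $o(\sigma^{-\vartheta})$ of $x$ we have $|Y|=o(\sigma^{-\vartheta})$ and
\[
\nabla Y=Q+o(1),\qquad Q(u,u)=|S(u,\cdot)|^2,\qquad\nabla^2Y,\ \nabla^3Y=o(1).
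\]
If $Q|_W$ is not $o(1)$, it is asymptotically a positive scalar. Flowing the feature along $-Y$ for a short fixed time then shortens it by a definite factor. Its holonomy changes at the rate $\oint R(Y,\dot\gamma)$, which is $o(\rho^2)$ by the Ricci identity and \eqref{eq:flux}. This contradicts \eqref{eq:extr}. So the outermost derivative slot of $S$ is vertical up to $o(1)$.

For $v\in V$ and $X\in W$, the torsion of $\hn$ and its curvature on $v\wedge X$ are $O(\sigma^{\theta_n})$. By the Ricci identity, $\hat T_{i+2}(v,X)-\hat T_{i+2}(X,v)=o(1)$ on all our paths. By interpolation, so are its derivatives at the scale $\sigma^{-\vartheta}$. Thus adjacent horizontal and vertical derivative slots of $S$ commute up to $o(1)$, and all its derivative slots are vertical. Discarding the components that are $o(1)$ and enlarging $\mathcal E$, we may regard $S$ as a section of $W\otimes\mathcal E$ or $S_0^2W\otimes\mathcal E$.

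\smallskip\noindent\textbf{Conclusion.}
At the point given by Lemma \ref{lem:split}, let $\mathsf R=\lim R_W/|R_W|$. Let $S_a$ be the components of $\lim S$ with respect to $\mathcal E$. By the Ricci identity and \eqref{eq:mixed}, every $\mathsf R(X,X')$ annihilates every $S_a$. In the vector case the $S_a$ span $W$, by the first step. This contradicts $\mathsf R\ne0$.

In the symmetric case, let $W_1$ be a nontrivial irreducible summand of $W$ for the Lie algebra generated by the $\mathsf R(X,X')$. By the Bianchi identity, $\mathsf R(W_1,W_1)$ acts irreducibly on $W_1$ and trivially on its complement. So each $S_a$ preserves $W_1$ and is scalar on it.

Let $P_0$ project onto the joint eigenspace of the $S_a$ containing $W_1$. It is not the identity of $W$, since the $S_a$ are trace-free and not all zero. As a full joint eigenspace, it is a nondegenerate minimum of $\sum_a|[S_a,P]|^2$ on the Grassmannian. By the implicit function theorem it extends to a smooth equivariant function $P$ of $S$. Then $P$ and $\Pi-P$ contradict minimality as before.
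\end{proof}

The lemma applies equally to moderate multiples of slow fields. Applied to the blocks of another $\theta_n/2$-slow projection $\Pi'$ with error $\eta$ that carries the same feature, it gives
\begin{equation}\label{eq:contain}
\Pi'\Pi=\Pi+O(\eta^{1-}).
\end{equation}

\subsection{The Quotient}
For $X,Y\in W$ put $\tau(X,Y)=(\nabla_X\Pi)Y\in V$. We call a factor \emph{fibred} if
\[
\nabla_V\Pi\simeq0,\qquad\tau(X,Y)\simeq g(X,Y)H+\A(X,Y)\ \text{ with $\A$ skew},\qquad dH^\flat\simeq0 .
\]
The last condition includes $\hn_WH\simeq0$ and $g(H,\A)\simeq0$.

\begin{lemma}[Minimal Factors Are Fibred]\label{lem:fib}
A minimal factor is fibred, and every exact slow section of a tensor power of $V$ is $\hn$-parallel along $W$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:van} gives everything except $\varphi:=dH^\flat\simeq0$. It also gives $\varphi(W,V)\simeq0$. Let $g_W=g(\Pi\,\cdot,\Pi\,\cdot)$. Since $V$ is integrable, $\mathcal L_vg_W\simeq-2g(H,v)g_W$ for vertical fields $v$. Comparing $[\mathcal L_v,\mathcal L_{v'}]$ with $\mathcal L_{[v,v']}$ gives $\varphi(V,V)\simeq0$.

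As $\varphi$ is closed, $\mathcal L_v\varphi\simeq0$, and so $v|\varphi|^2\simeq4g(H,v)|\varphi|^2$. The slow function $|\varphi|^2$ is constant along $W$, hence along the values of $\A$. Since $\varphi\simeq-2g(H,\A)$, we get $\varphi|\varphi|^2\simeq0$.
\end{proof}

For a fibred factor write $H\simeq-\nabla\log w$ with $w(x)=1$. Then $w$ is slow and equals $1+o(1)$. In each chart, projection along $V$ gives a submersion $y$ onto an $n$-dimensional slice. We give the slice the metric $g_F=w^{-2}g_W$, which is bounded in $C^{1,3/4}$. These slices, continued along horizontal paths, form the \emph{quotient} $F$.

The usual facts about submersions \cite{ON} involve at most two derivatives of $g$ and $\Pi$. By Lemma \ref{lem:moll} they hold up to negligible errors:
\begin{enumerate}[label=(Q\arabic*)]
\item We have $g_W=w^2y^*g_F$. Along $W$, the connection $\hn$ on $W$ corresponds to the Levi-Civita connection of $F$. For basic fields $X,Y$ and $v\in V$, $g(\nabla_vX,Y)=-g(v,\tau(X,Y))$.
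\item Horizontal transport is an isometry between fibres, and its differential is $\hn$-parallel transport. For basic $X,Y$, the field $\A(X,Y)$ is Killing on the fibres. Under a homotopy of paths in $F$ with fixed ends, the transport changes by flows of transported fields of this kind.
\end{enumerate}

Two consequences will be used. First, any path in $M$ has a horizontal companion with the same projection, which stays at a comparable distance by (Q2). So by (Q1) a slow field on $F$ pulls back to a slow horizontal field on $M$ of comparable range.

Second, a loop of length at most $C\rho$ in $F$ lifts to a horizontal arc, which we close by a vertical arc of length $o(\rho)$. By (Q1) and \eqref{eq:flux}, the holonomy of $W$ around a loop agrees with that of its projection up to $o(\rho^2)$. Thus features carried by $\Pi$ correspond to features in $F$.

\begin{lemma}[Vertical Symmetries]\label{lem:sym}
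Let $\Pi$ be minimal of rank $n$. There are $p\le3$ Killing fields $K_a$ on the fibre through $x$, extended by horizontal transport, and orthonormal two-forms $\omega^a$ along paths in $F$, such that
\[
\A\simeq\sum_a\omega^a\otimes K_a,\qquad|\nabla^i\omega^a|\lesssim\sigma^{\theta_ni},\qquad[K_a,K_b]\simeq\mathsf c\sum_e\varepsilon_{abe}K_e .
\]
Here $\mathsf c$ is a moderate constant, which is zero if $p<3$.
\end{lemma}

\begin{proof}
Work in basic frames on a small ball in the fibre. Take the singular value decomposition of $\A$ in $L^2$ and discard negligible terms. This defines $K_a$ and $\omega^a$ at the base point.

Consider $\A(z)\otimes\A(z')$ for two points of one fibre, contracted in the horizontal indices. Its Taylor coefficients along vertical geodesics are slow sections of tensor powers of $V$. By Lemma \ref{lem:fib} it is invariant under horizontal transport. It equals $\sum K_a(z)\otimes K_a(z')$, so the decomposition persists along paths with orthonormal $\omega^a$. By (Q2) the flows of the $K_a$ preserve $\sum K_b\otimes K_b$. So the $K_a$ close under brackets, with totally skew structure constants.

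The same argument applied to $\hn_W^i\A$ shows that $|\nabla^i\omega^a|^2$ is constant. Differentiating twice gives $|\nabla^{i+1}\omega^a|^2\lesssim|\nabla^i\omega^a||\nabla^{i+2}\omega^a|$. Together with $|\omega^a|=1$ and $|\nabla^i\omega^a|\lesssim\sigma^{\theta_ni-C}$, this gives the stated bound.

Finally, apply Lemma \ref{lem:van} to the Taylor coefficients of products of two or three factors $\A(z)$. It shows that the symmetric parts of $\omega^a\omega^b$ and $\omega^a\omega^b\omega^e$ are scalar. So the $\omega^a$ are multiples of anticommuting complex structures, and the symmetric invertible endomorphism $\omega^1\omega^2\omega^3$ is scalar. It would anticommute with $\omega^4$. Hence $p\le3$.
\end{proof}

\subsection{Copies}
From now on let $n$ be the \emph{largest} rank of a minimal factor, over all features at all times. Fix a minimal factor $\Pi_0$ of rank $n$, with quotient $F_0$, based at a point of its feature. Put $D_*=D_n^{1/4}$.

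A quotient $F$ \emph{copies} $F_0$ with scale $\varkappa\in[\frac12,1]$ and error $\zeta$ if paths of length at most $D_*$ from the base point of $F_0$ can be mapped to paths from the base point of $F$ as follows. The map is compatible with restriction. It multiplies speeds by $\varkappa$ up to $\zeta$. It also multiplies distances between points of any arc of length at most $\frac1{20}$ by $\varkappa$, up to $\zeta$. The copies we construct are valid for twice these lengths, so they can be composed. Scales then multiply and errors add, up to a bounded factor.

Locally such a map is $\zeta^c$-close to one that is bounded in $C^{2,3/4}$ and pulls back $g_F$ to $\varkappa^2g_{F_0}+O(\zeta^c)$ in $C^1$. Indeed, mollifying at scale $\zeta^{1/2}$ makes it an almost homothetic bi-Lipschitz map. Replace the pulled-back harmonic coordinates by the harmonic functions with the same boundary values. This is a small change in $W^{1,2}$, so the two metrics become close in $L^1$, and we interpolate with the $C^{1,3/4}$ bounds.

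If $\zeta$ is a high power of $\sigma$, the feature of $F_0$ therefore gives a loop in $F$ of length $(\varkappa+o(1))\rho$ and holonomy $(1+o(1))\delta$. By \eqref{eq:extr},
\begin{equation}\label{eq:scale}
\varkappa=1-o(1),
\end{equation}
and the lifted loop is a feature. We call it the copied feature.

\begin{lemma}[Stability of Minimality]\label{lem:stab}
There is $L$ with the following property. Let $\Pi$ be a fibred factor of rank $n$ up to tolerance $L$, whose quotient copies $F_0$ with error at most $\sigma^L$. Then the copied feature is carried by an $L$-minimal factor of rank $n$.
\end{lemma}

\begin{proof}
By the choice of $n$, some exact factor of rank at most $n$ carries the feature. So it suffices to exclude factors of smaller rank up to tolerance $L$. If no $L$ does this, the diagonal argument gives an exact fibred $\Pi$, a copy with negligible error, and a minimal factor $\Pi_1$ of rank $n_1<n$ carrying the copied feature.

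By \eqref{eq:contain}, applied to $\Pi_1$, we have $W_1\subset W$ and $V\subset V_1$ up to negligible errors. Since $V_1$ is integrable, flows along $V$ preserve it. So $\Pi_1$ descends to an exact $\theta_{n_1}$-slow projection on $F$. Transfer this projection to $F_0$ by the copy, and pull it back to $M$. Since $D_*\gg D_{n_1}$, the result is an exact factor of rank $n_1$. It carries the feature of $\Pi_0$, contradicting the minimality of $\Pi_0$.
\end{proof}

Fix this $L$. By \eqref{eq:contain}, the exact factor supplied by the lemma differs from $\Pi$ by an arbitrarily high power of $\sigma$, provided the tolerance of $\Pi$ is high enough. We call this replacement \emph{refreshing}. It restores both exactness and the full range about the current base point.

\section{Persistence of the Quotient}\label{sec:pers}
Let $\eps=\sigma^q$ for a large fixed $q$. Over a time interval of length $\eps$ the metric may change by $\eps\sigma^{-C}$. We show that the quotient changes by much less than $\eps$.

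\begin{proposition}[One Time Step]\label{prop:step}
Let $\Pi$ be an $L$-minimal factor of rank $n$ for $g=g_t$, whose quotient $F$ copies $F_0$ with error at most $\sigma^{L+1}$. Suppose $|H(x)|\le\eps$ and $|t'-t|\le\eps$. Then $g'=g_{t'}$ has an exact fibred factor of rank $n$ whose quotient copies $F$ with scale $1$ and error $\eps^{1.04}$.
\end{proposition}

\begin{proof}
We write $\approx$ for equality up to $O(\eps^{2-})$. Integrals $\int\cdots dt$ run from $t$ to $t'$.

\smallskip\noindent\textbf{Comparing the metrics.}
Define $\mathsf L$ by $g(\mathsf LX,Y)=\ip{df\,X}{\nabla_Yh}$, and solve $\partial_t\iota=-\mathsf L\iota$ starting from the identity. By \eqref{eq:dg}, $\iota$ is a bundle isometry from $g$ to the later metrics. We use it to carry all their tensors to $g$.

In Koszul's formula for $\partial_t\nabla$, the only term containing the second fundamental form is $\ip{\nabla df(u,X)}{\nabla_Yh}$. It cancels against the same term of $\nabla_u\mathsf L$. Let $B$ and $\mathsf F$ be the symmetric and skew parts of $\nabla^2h$. A tensor $T'$ with derivative $T_1'$ for $g'$ then satisfies
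\begin{equation}\label{eq:comp}
\nabla_uT'=T_1'(u+\mathsf tu)-\Gamma_u\cdot T',\qquad\mathsf t\approx\int\mathsf L\,dt,
\end{equation}
where
\[
g(\Gamma_uX,Y)\approx\int\ip{B(u,X)}{df\,Y}-\ip{B(u,Y)}{df\,X}+\ip{\mathsf F(X,Y)}{df\,u}\ dt .
\]
Both $\mathsf t$ and $\Gamma$ are $O(\eps^{1-})$. So slow fields pass between the metrics with an added error $\eps^{1-}$.

For large $q$, the copied feature is therefore a feature of $g'$, carried by an $(L+1)$-minimal factor $\Pi'$ of rank $n$. By \eqref{eq:contain}, $\Pi'-\Pi$ and its derivatives are $O(\eps^{1-})$. Let $\alpha:W\to V$ be the mixed block of $\Pi'$.

\smallskip\noindent\textbf{The region of averaging.}
Let $\mathsf G$ be the simply connected group with the structure constants of Lemma \ref{lem:sym}. Let $D_a$ be the corresponding orthonormal invariant fields. Thus $\mathsf G$ is $\bR^p$ or a round three-sphere.

The flows of the $K_a$ preserve $w$, $|H|$ and the quotient, and they act orthogonally on the $K_a$. By repeated refreshing we can continue $\Pi$, and with it $\Pi'$, along these flows for any moderate time. This gives a map $\Xi$ from the ball of radius $\eps^{-1/10}$ in $\mathsf G$ into the fibre, with $d\Xi(D_a)\simeq K_a$. We transport $\Xi$ horizontally along all paths of length at most $10D_*$.

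All computations below take place at the points so obtained. There $w\simeq1$ and $|H|\le2\eps$. Let $\chi_0$ be the tent function on the ball, normalized to have integral one. Then
\begin{equation}\label{eq:folner}
\|D_a\chi_0\|_{L^1}\lesssim\eps^{1/10}.
\end{equation}

\smallskip\noindent\textbf{The linearized equations.}
Let $u,X,Y$ be horizontal. By Lemma \ref{lem:van}, $\nabla_Xh$ and the mixed components of $\nabla^2h$ are $O(\eps^{1-})$. Differentiating the first of these gives
\[
B(X,Y)=O(\eps^{1-}),\qquad\mathsf F(X,Y)=-\nabla_{\A(X,Y)}h+O(\eps^{1-}).
\]
Since $\mathsf F=\frac12R^N(df,df)h$, the cyclic sum of $\ip{\mathsf F}{df}$ vanishes. For vertical $v,v'$ we deduce
\begin{equation}\label{eq:bianchi}
\ip{\mathsf F(v,v')}{df\,u}=O(\eps^{1-}),\qquad\ip{\nabla_{K_a}h}{df\,v}=O(\eps^{1-}).
\end{equation}
Thus, up to $\approx$, the values of $\mathsf t$ are vertical and $\Gamma_u$ acts only on $W$. There it is given by $g(\Gamma_uX,Y)\approx-g(\mathsf tu,\A(X,Y))$.

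Let $K$ be one of the $K_a$. Let $Z$ be a component of some $\hn_W^i\A$ in a basic frame; it is a combination of the $K_a$. Let $Z_u$ be the corresponding component of $\hn_u\hn_W^i\A$. A dot denotes the vertical part of the primed tensor minus the unprimed one. We write $\mathrm{LOT}$ for sums of products
\[
g(\alpha X,Z_1)\,g(Z_2,Z_3),
\]
where $Z_1,Z_2,Z_3$ are, in some order, $K$ and components of $\hn_W^i\A$ and $\A$.

Apply \eqref{eq:comp} to $\Pi'$ in the directions $u$ and $Z$, and to the primed version of $\hn_W^i\A$ in the direction $u$. Subtracting the unprimed equations gives
\begin{align}
g((\hn_u\alpha)X,K)&\approx g(\dot\A(u,X),K),\label{eq:l1}\\
g((\hn_Z\alpha)u,K)&\approx\textstyle\int\ip{B(Z,K)}{df\,u}\,dt+\mathrm{LOT},\label{eq:l2}\\
g(\hn_u\dot Z,K)&\approx g(\dot Z_u,K)+g(\nabla_{\mathsf tu-\alpha u}Z,K)+\mathrm{LOT}.\label{eq:l3}
\end{align}
In \eqref{eq:l1} the trace part drops out, because $g(H,\A)\simeq0$, $g(H',\A')\simeq0$ and $H'=O(\eps^{1-})$. In \eqref{eq:l3}, the vector $\mathsf tu-\alpha u$ is the $V'$-part of $u+\mathsf tu$. By (Q1), differentiating along $\mathsf tu$ rotates the basic frame, and this rotation cancels $\Gamma_u$. The rotation along $\alpha u$ and the change of $\hn$ caused by $\alpha$ are of type $\mathrm{LOT}$.

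Since $Z$ is Killing on the fibre,
\[
g(\nabla_{\mathsf tu-\alpha u}Z,K)\approx g(\alpha u,\nabla_KZ)-\textstyle\int\ip{\nabla_{\nabla_KZ}h}{df\,u}\,dt .
\]
Substitute $\nabla_{\nabla_KZ}h=\nabla_K\nabla_Zh-B(Z,K)-\mathsf F(K,Z)$, and use \eqref{eq:bianchi} and \eqref{eq:l2}. We obtain
\begin{equation}\label{eq:l4}
\begin{split}
g(\hn_u\dot Z,K)\approx{}&g(\dot Z_u,K)+\mathrm{LOT}\\
&+Z\,g(\alpha u,K)-g(\alpha u,[Z,K])-\textstyle\int d\beta(K,u)\,dt,
\end{split}
\end{equation}
where $\beta=\ip{\nabla_Zh}{df}$. Here we used
\[
d\beta(K,u)=\ip{\nabla_K\nabla_Zh}{df\,u}-\ip{\nabla_u\nabla_Zh}{df\,K}.
\]
The last term is $O(\eps^{1-})$ by \eqref{eq:bianchi}, because $\nabla_u\nabla_Zh=\nabla_{Z_u}h+O(\eps^{1-})$. The forms $\beta$ and $d\beta$ are moderate, and $\beta(K)=O(\eps^{1-})$.

\smallskip\noindent\textbf{Averaging.}
Let $y'$ be the quotient map of $\Pi'$, in a chart of its quotient $F'$. Up to $\approx$ we have $dy'(K)=dy'(\alpha^TK)$. So $y'\circ\Xi$ varies by $O(\eps^{9/10-})$ over the ball. By \eqref{eq:comp} and (Q1), the same is true of $dy'(u)$ for a basic unit field $u$. We claim that
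\begin{equation}\label{eq:avg}
\int\chi_0\,dy'(K_a)=O(\eps^{21/20-}).
\end{equation}

If $|\mathsf c|\ge\eps^{1/20}$, write $D_3=\mathsf c^{-1}[D_1,D_2]$, and cyclically. One integration by parts and \eqref{eq:folner} give the claim.

Now let $|\mathsf c|\le\eps^{1/20}$. Let $\chi$ be $\chi_0$ times any product of functions $g(K_a,K_b)$. These functions are invariant under horizontal transport, and $\|D_a\chi\|_{L^1}\lesssim\eps^{1/20}$. Consider the tensors
\[
\int\chi\,\alpha^TK\qquad\text{and}\qquad\int\chi\,g(\dot Z,K)
\]
along paths in $F$. By (Q2), a loop in a chart changes $\Xi$ by a bounded translation in $\mathsf G$ and rotates the $K_a$ by $O(\mathsf c)$. So these tensors are locally single-valued up to $O(\eps^{21/20-})$.

Multiply \eqref{eq:l1} and \eqref{eq:l4} by $\chi$, and integrate over $\mathsf G$ and along an arc. The second line of \eqref{eq:l4} contributes $O(\eps^{21/20-})$. For its first term, integrate by parts. Its second term contains $\mathsf c$. For its third term, apply Stokes' theorem to the pullback of $\beta$; this leaves $(D_a\chi)\beta(u)$ and endpoint values of $\chi\beta(K)$.

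By Lemma \ref{lem:sym}, the terms $\mathrm{LOT}$ average to contractions of $\nabla^i\omega\otimes\omega$ with tensors $\int\chi'\alpha^TK'$, where $\chi'$ has one more factor $g(K_a,K_b)$. So our family of tensors, multiplied by derivatives of the $\omega^a$, is closed under differentiation up to $O(\eps^{21/20-})$. Moreover $|K|\lesssim\sigma^{\theta_n}$, and the components of $\hn_W^i\A$ satisfy $|\dot Z|\lesssim\sigma^{\theta_n(i+1)}$. Each differentiation therefore improves the bound by a factor $\sigma^{\theta_n}$.

It follows that $\int\chi_0\,\alpha^TK$ is a $\theta_n$-slow vector field on $F$ with error $\eps^{21/20-}$. Its pullback to $M$ is a slow section of $W$. Lemma \ref{lem:van} now gives \eqref{eq:avg}.

\smallskip\noindent\textbf{The copy.}
Along paths in $F$ define $\Psi=\int\chi_0\,y'\circ\Xi$. By (Q2) and \eqref{eq:avg}, it is locally single-valued up to $O(\eps^{21/20-})$.

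Since $H'=O(\eps^{1-})$ is orthogonal to $W'$ and to $\A'$, the derivatives of $w'$ along $W$ and the $K_a$ are $O(\eps^{2-})$. So $w'=1+O(\eps^{19/10-})$ throughout. A horizontal unit vector $u$ has $g'_{W'}(u,u)\approx1$, because $\mathsf tu$ and $\alpha u$ are vertical.

Thus $d\Psi(u)$ is an average of vectors of length $1+O(\eps^{19/10-})$, which differ from each other, base points included, by $O(\eps^{9/10-})$. As $g_{F'}\in C^{1,3/4}$, it has length $1+O(\eps^{3/2})$. In particular $d\Psi$ is invertible, so every short arc in $F'$ is traced by an arc in $F$. Hence $\Psi$ preserves local distances up to $O(\eps^{21/20-})$.

Move the base point of $\Pi'$ horizontally to lie over the initial value of $\Psi$. Then $\Psi$ is the required copy, if $\kappa$ is small and $q$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curv}]
Choose $q$ large, and then $L'\ge L$ so large that refreshing changes a factor of tolerance $L'$ by at most $\eps^{10}$. A \emph{state} consists of a time and a fibred factor of rank $n$ up to tolerance $L'$, whose quotient copies $F_0$ with error at most $\sigma^{L+2}$.

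Start from $\Pi_0$. Given a state, refresh it, which adds at most $\eps^9$ to the error of the copy. Then make one of two moves.
\begin{itemize}
\item If $|H(x)|>\eps$, move the base point to $\exp_xH$. The quotient is unchanged except for its normalization. Since $\nabla H=o(1)$, the logarithm of the scale decreases by at least $\eps^2/2$, and by at most $o(1)$.
\item If $|H(x)|\le\eps$, use Proposition \ref{prop:step} to decrease the time by $\eps$, or to reach time $0$.
\end{itemize}

The scale never increases. By \eqref{eq:scale} there are at most $\eps^{-2}$ moves of the first kind. There are at most $\Lambda\eps^{-1}+1$ moves of the second kind. The accumulated error is $O(\eps^{0.04})$, which is below $\sigma^{L+2}$ for large $q$.

For each $\nu$, being a state means finitely many inequalities, and we have shown that every sequence of states can be continued. So the process reaches time $0$ for almost all $\nu$; otherwise the last states reached would form a sequence that cannot be continued. The copied feature at time $0$ is the desired contradiction.
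\end{proof}

\section{Completeness of the Weighted Metrics}\label{sec:suff}
We return to fixed data and the original scale. It remains to control closed geodesics.

\begin{lemma}[Variation of Short Closed Geodesics]\label{lem:geod}
Let $\gamma$ be a closed geodesic of $g$ of sufficiently small length $\ell$. For every $j\ge1$, the variation of its length satisfies
\[
|\partial_t\ell|\le C\ell^3\min\{\ell\|h\|_{L^\infty},\|\nabla h\|_{L^\infty}\}+C\ell^j\|\nabla^jh\|_{L^\infty}.
\]
If $N$ is flat, the first term is absent.
\end{lemma}

\begin{proof}
The holonomy of $N$ along $f\circ\gamma$ is $I+O(\ell^2)$. So there is a periodic orthonormal frame in which $\nabla_s=\partial_s+\Omega$, where $\Omega$ is constant and skew with $|\Omega|\le C\ell$. This frame is $O(\ell^2)$-close to the coordinate frame of normal coordinates. The unit tangent $T$ therefore satisfies $|\oint T\,ds|\le C\ell^3$ in it.

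Write $h=h_0+h_1$, where $h_0$ is the mean. Then
\[
\partial_t\ell=\oint\ip{\nabla_sh}{T}\,ds=\Big\langle\Omega h_0,\oint T\,ds\Big\rangle+\oint\ip{\nabla_sh_1}{T}\,ds .
\]
The vector $\Omega h_0$ is the mean of $\nabla_sh$, which gives the first term. Since $\gamma$ is a geodesic, $|\nabla_s^jh|\le|\nabla^jh|$, and Fourier series give the second. If $N$ is flat, then $\Omega=0$.
\end{proof}

\begin{lemma}[Weighted Sobolev Inequality]\label{lem:wsob}
Assume \eqref{eq:growth} and $k\ge m^2+m+1$. If $\ell=\sy(g)\le\rr(g)$ is sufficiently small and $\|h\|_G\le1$, then
\[
\|\nabla^jh\|_{L^\infty}^2\le\frac{C}{\ell^m\,b_j(1/\ell)}\qquad(j=0,1).
\]
\end{lemma}

\begin{proof}
Let $T=\nabla^jh$ and $b=b_j$, so that $\int b(|\cH|)|T|^2\,\vol\le C$. Let $A=|T(x)|$ be the maximum of $|T|$. By \eqref{eq:growth} we may assume $A\ge1$. The Landau--Kolmogorov inequality along geodesics, together with \eqref{eq:sob} for $\nabla^{m^2}T$, gives $|\nabla T|\le CA\ell^{-1/(2m)}$. So $|T|\ge A/2$ on the intrinsic ball $B_D(x)$, where $D=c\,\ell^{1/(2m)}$. It suffices to show
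\begin{equation}\label{eq:mass}
\int_{B_D}b(|\cH|)\,\vol\ge c\,\ell^mb(1/\ell).
\end{equation}

We use the monotonicity argument behind the Michael--Simon inequality \cite{MS}. Let $v(\varrho)$ be the volume of $B_\varrho(x)$, so that $v(\ell)\ge c\ell^m$. The divergence theorem for the radial field of $N$ gives
\[
\varrho\,v'(\varrho)\ge(m-C\varrho^2)\,v(\varrho)-\varrho\int_{B_\varrho}|\cH|\,\vol .
\]
Let $\varrho\in[\ell,D]$ be the first radius at which the mean of $|\cH|$ over $B_\varrho$ is at least $1/(2\varrho)$, or $\varrho=D$ if there is none. Then $v(\varrho)\ge c\,\ell\varrho^{m-1}$.

In the first case, Jensen's inequality and \eqref{eq:growth} give
\[
\int_{B_\varrho}b(|\cH|)\,\vol\ge c\,\ell\varrho^{m-1}\,b\big(1/(2\varrho)\big)\ge c\,\ell^{m-1}\varrho\,b(1/\ell).
\]
In the second case, $v(D)\ge\ell^2\ge c\,\ell^mb(1/\ell)$. Both imply \eqref{eq:mass}.
\end{proof}

\begin{proof}[Proof of the completeness statements in Theorem \ref{thm:main}]
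We only need lower bounds on $G$. So if $m\le6$ we may replace $b_0$ and $b_1$ by $1$ in the estimates, and \eqref{eq:growth} holds in all cases.

Consider a smooth path from $f_0$ with $\|h\|_G\le1$ on $[0,\Lambda]$. The function $\sy(g_t)$ is lower semicontinuous. Let $t_i$ be the first time at which $\sy\le2^{-i}$, if there is one. For large $i$, Theorem \ref{thm:curv} on $[0,t_i]$ gives $\rr\ge c\,\sy(g_{t_i})^{1/2}$. So $\sy$ is continuous at $t_i$ and equals $2^{-i}$ there.

Between $t_i$ and $t_{i+1}$ there is an interval on which $\ell=\sy$ passes from $2^{-i}$ to $2^{-i-1}$ while staying between these values. On it $\rr\gg\ell$. Lemmas \ref{lem:geod} and \ref{lem:wsob}, together with \eqref{eq:sob}, give
\[
|\partial_t\ell|\le C\ell^{4-m/2}\big(b_0(1/\ell)+\ell^2b_1(1/\ell)\big)^{-1/2}.
\]
Hence
\[
t_{i+1}-t_i\ge c\,2^{i(3-m/2)}\big(b_0(2^i)+4^{-i}b_1(2^i)\big)^{1/2}.
\]
By \eqref{eq:test} these numbers have infinite sum. So $\sy$ has a lower bound depending only on the data. If $N$ is flat, Lemma \ref{lem:geod} and \eqref{eq:sob} give $|\partial_t\ell|\le C\ell$, with the same conclusion.

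Theorem \ref{thm:curv} now bounds $\rr$ below, and Proposition \ref{prop:red} applies.
\end{proof}

\section{Necessity of the Integral Condition}\label{sec:nec}
We show that the rate in Lemma \ref{lem:geod} is attained.

\begin{lemma}[Slowly Shrinking Circles]\label{lem:circ}
There are a metric on $N_0=S^4\times SU(2)$, an isometric circle action, and a smooth path of orbits with length $\ell\to0$ and velocity $h$, such that
\[
\partial_t\ell\le-c\,\ell^4,\qquad|\nabla_s^jh|\le C_j\ell^j\quad(j\ge0).
\]
The curvature of these orbits is at most $C/\ell$.
\end{lemma}

\begin{proof}
Let the circle act near a pole of $S^4$ on $z\in\mathbb C^2$, with generator $U=Az$, where $A=\operatorname{diag}(i,2i)$. Define invariant functions and one-forms by
\[
\mu_2=|Az|^2,\qquad\mu_3=\operatorname{Re}(z_1^2\bar z_2),\qquad\alpha_j=-\tfrac1j(A^{-1}\nabla\mu_j)^\flat\quad(j=2,3),\qquad\alpha_1=0 .
\]
By homogeneity $\alpha_j(U)=\mu_j$. Let $e^j$ be a left-invariant coframe of $SU(2)$ with $de^1=e^2\wedge e^3$, and cyclically. Put $\theta^j=e^j+\alpha_j$. Use the metric $|dz|^2+\sum(\theta^j)^2$ near $z=0$, and extend it invariantly. Let $E_j$ be the vertical frame dual to the $\theta^j$.

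We have $U^\flat=(Az)^\flat+\mu_2\theta^2+\mu_3\theta^3$, and hence
\[
dU^\flat=d(Az)^\flat+\sum_{j=2,3}\big(\mu_j\,d\alpha_j+d\mu_j\wedge\theta^j\big)+\theta^1\wedge\big(\mu_3\theta^2-\mu_2\theta^3+\zeta^\flat\big),
\]
where $\zeta^\flat=\mu_2\alpha_3-\mu_3\alpha_2$. Let $P=2\nabla U$ be the associated skew endomorphism. At $z=0$ it equals $2A\oplus0$. Its mixed blocks are $O(|z|)$ and its vertical block is $O(|z|^2)$. So it has a smooth invariant three-plane field, close to the vertical one, on which $|P|\le C|z|^2$.

Let $h$ be the orthogonal projection of $-E_1$ onto this plane field. It is invariant under the circle and under left translations. On invariant fields $\nabla_U=P/2$. Since $\ell=2\pi|U|$ is comparable to $|z|$, we get $|\nabla_s^jh|\le C_j\ell^j$ and the bound on the curvature of the orbits.

From the formula for $dU^\flat$,
\[
P^2E_1=\mu_2\nabla\mu_3-\mu_3\nabla\mu_2+2A\zeta-(\mu_2^2+\mu_3^2)E_1+O(|z|^5).
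\]
Project onto the complementary invariant four-plane and invert $P^2$ there. This shows that the flow of $h$ covers
\[
\dot z=(2A)^{-2}(\mu_2\nabla\mu_3-\mu_3\nabla\mu_2)+(2A)^{-1}\zeta+O(|z|^5).
\]

Let $z_*$ maximize $\mu_3$ on $\{\mu_2=1\}$. There $\mu_3>0$ and $\nabla\mu_3=\frac32\mu_3\nabla\mu_2=-3\mu_3A^2z_*$. So $\zeta=0$ at $z_*$, and the quartic part of the vector field equals $-\frac14\mu_3(z_*)z_*$.

Pass to polar coordinates with $\varrho=\sqrt{\mu_2}$, and divide the field by $\varrho^3$. The result is smooth across $\varrho=0$ and vanishes at $(0,z_*)$. For its linearization, $d\varrho$ is a left eigenvector with negative eigenvalue. The stable manifold therefore contains a trajectory with $\varrho>0$. Along it $\dot\varrho=-(\frac14\mu_3(z_*)+o(1))\varrho^4$. Since $|U|^2=\mu_2+\mu_2^2+\mu_3^2$, the estimate for $\ell$ follows.
\end{proof}

\begin{proof}[Proof of the incompleteness statement in Theorem \ref{thm:main}]
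Let $N=N_0^m$, and let $f_t:T^m\to N$ be the product of $m$ copies of the orbits in Lemma \ref{lem:circ}. The induced metric is flat, its volume is $\ell^m$, and $|\cH|\le C/\ell$. Hence
\[
\|\partial_tf\|_G^2\le C\ell^m\big(a_0(C/\ell)+\ell^2a_1(C/\ell)\big).
\]
Since $dt\le C\ell^{-4}|d\ell|$, the substitution $s=C/\ell$ bounds the length of the path by a multiple of the integral in \eqref{eq:test}. If this integral is finite, the volume tends to zero along a path of finite length. So (a) fails.

The torus $T^m$ acts isometrically on $\Imm^k(T^m,N)$ by $f\mapsto\phi\cdot f(\,\cdot-\phi)$. Its fixed points are the equivariant immersions. They form a finite-dimensional, totally geodesic submanifold consisting of smooth maps. This submanifold contains our path, so it is incomplete. By the Hopf--Rinow theorem it contains a geodesic that cannot be continued in it beyond a finite time. Any continuation in $\Imm^k(T^m,N)$ would remain equivariant, by uniqueness of geodesics. So (b) fails for every $l$.
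\end{proof}

\appendix
\section{Table of Notation}
\begin{center}
\begin{tabular}{ll}
\hline
$g,\ \nabla,\ R,\ \cH$ & induced metric, connection, curvature and mean curvature\\
$\rr(g),\ \sy(g)$ & chart radius and length of the shortest closed geodesic\\
$\sigma$ & unit of length in the blow-up\\
$\rho,\ \delta$ & length and holonomy of a feature\\
$\theta_n,\ D_n$ & slowness and range of a factor of rank $n$\\
$\Pi,\ W,\ V$ & a factor, its image and its kernel\\
$H,\ \A$ & trace and skew parts of the second fundamental form of $W$\\
$w,\ y,\ F$ & warping function, quotient map and quotient\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}
\bibitem{And} M.~T. Anderson. Convergence and rigidity of manifolds under Ricci curvature bounds. \emph{Invent. Math.} 102 (1990), 429--445.
\bibitem{BHM} M.~Bauer, P.~Harms and P.~W. Michor. Sobolev metrics on shape space of surfaces. \emph{J. Geom. Mech.} 3 (2011), 389--438.
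\bibitem{BMaM} M.~Bauer, C.~Maor and P.~W. Michor. Sobolev metrics on spaces of manifold valued curves. arXiv:2007.13315.
\bibitem{BMW} M.~Bauer, C.~Maor and B.~Wirth. Completeness of reparametrization-invariant Sobolev metrics on the space of surfaces. arXiv:2512.01566.
\bibitem{Bru} M.~Bruveris. Completeness properties of Sobolev metrics on the space of curves. \emph{J. Geom. Mech.} 7 (2015), 125--150.
\bibitem{Bru2} M.~Bruveris. Regularity of maps between Sobolev spaces. \emph{Ann. Global Anal. Geom.} 52 (2017), 11--24.
\bibitem{BMM} M.~Bruveris, P.~W. Michor and D.~Mumford. Geodesic completeness for Sobolev metrics on the space of immersed plane curves. \emph{Forum Math. Sigma} 2 (2014), e19.
\bibitem{BMA} M.~Bruveris and J.~M{\o}ller-Andersen. Completeness of length-weighted Sobolev metrics on the space of curves. Preprint, 2017.
\bibitem{CET} P.~Constantin, W.~E and E.~S. Titi. Onsager's conjecture on the energy conservation for solutions of Euler's equation. \emph{Comm. Math. Phys.} 165 (1994), 207--209.
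\bibitem{GK} K.~Grove and H.~Karcher. How to conjugate $C^1$-close group actions. \emph{Math. Z.} 132 (1973), 11--20.
\bibitem{MS} J.~H. Michael and L.~M. Simon. Sobolev and mean-value inequalities on generalized submanifolds of $\bR^n$. \emph{Comm. Pure Appl. Math.} 26 (1973), 361--379.
\bibitem{NO} K.~Nomizu and H.~Ozeki. A theorem on curvature tensor fields. \emph{Proc. Nat. Acad. Sci. U.S.A.} 48 (1962), 206--207.
\bibitem{ON} B.~O'Neill. The fundamental equations of a submersion. \emph{Michigan Math. J.} 13 (1966), 459--469.
\end{thebibliography}

\end{document}
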